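# The number of Latin hypercubes of fixed order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q(n,k)$ be the number of Latin $n$-cubes of order $k$. For every fixed $k$ we prove that $\log Q(n,k)\le (k/2+o(1))^n$. The best previous bound for $k\ge5$ was $O_k((k-2)^n)$. This answers a question of Potapov and Krotov and determines the asymptotics of $\log\log Q(n,k)$ for every even $k\ge4$. The same bound holds for Latin bitrades and frequency hypercubes. The main new tool is an inverse theorem of Balog–Szemerédi–Gowers type which applies, in any abelian group, as soon as the additive energy of a set $A$ exceeds $|A|^{2+\varepsilon}$.

## 1. Introduction

### 1.1. Previous results

Write $[k]=\{1,\dots,k\}$. A *line* of $[k]^n$ is obtained by fixing all coordinates but one. A *Latin $n$-cube of order $k$*, or $n$-ary quasigroup, is a map $[k]^n\to[k]$ that is bijective on every line. Its graph is an MDS code of length $n+1$ and distance 2. Let $Q(n,k)$ be the number of these maps.

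One has $Q(n,3)=3\cdot2^n$, and Potapov and Krotov [9] proved that $Q(n,4)\sim3^{n+1}2^{2^n+1}$. For no fixed $k\ge5$ was even the asymptotics of $\log\log Q(n,k)$ known. The best upper bound, also due to Potapov and Krotov [10], was
$$\log_2Q(n,k)\le c_k(k-2)^n.$$
The known lower bounds on $\log_2Q(n,k)$ are $(k/2)^n$ for even $k$ and $((k-1)(k-3)/4)^{n/2}$ for odd $k$, with a slightly better bound for $k=5$ [8, 10].

Problem 2 of [10] asks whether $\log Q(n,k)$ has the same exponential growth rate as the largest number of disjoint trades in a Latin cube. In particular, it asks whether
$$\lim_{n\to\infty}\frac{\log_2\log_2Q(n,k)}{n}\le\log_2k-1. \tag{1}$$

With this counting problem in view, Krotov and Potapov [6, 7] studied *bitrades*, the functions $[k]^n\to\{0,\pm1\}$ with zero sum on every line. For $k=3$ they proved that the logarithm of their number is $O(127^{n/7})$, where $127^{1/7}\approx1.998$ [6].

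A *frequency $n$-cube* is an array on $[k]^n$ in which every line contains each symbol a prescribed number of times. The best bound on the logarithm of their number was $O_k(((k-1)^3-1)^{n/3})$ [7]. For $k=4$ and frequencies $(2,2)$ it was $O(25^{n/3})$ [12].

### 1.2. New results

**Theorem 1.** For every $k\ge3$ there is $\gamma>0$ such that
$$\log Q(n,k)\le (k/2)^n\exp\big(O_k(n^{1-\gamma})\big).$$
Consequently, $\log Q(n,k)=(k/2+o(1))^n$ for every even $k\ge4$.

Thus (1) holds for every $k$, with an upper limit. For even $k$ the limit exists and equality holds. The largest number of disjoint trades is then $(k/2)^n$ [10], so Problem 2 is completely solved for even orders.

Theorem 1 follows from a more general bound. Let $\mathcal F_n(b)$ be the set of functions $f:[k]^n\to\mathbb Z$ with $|f|\le b$ and zero sum on every line.

**Theorem 2.** For every $k\ge3$ there is $C$ such that, for all integers $n,b\ge1$ and all $0<\varepsilon\le1/2$,
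$$\log\log|\mathcal F_n(b)|\le n\log(k/2)+2\varepsilon n+\varepsilon^{-C}\log(2bn).$$

**Corollary 3.** Fix $k\ge3$.

(a) The number of bitrades, and the number of frequency $n$-cubes with given frequencies, are at most $\exp((k/2+o(1))^n)$. For even $k$ both bounds are sharp, provided the frequency cubes use at least two symbols.

(b) If $b\to\infty$ and $\log b=o(n)$, then $\log|\mathcal F_n(b)|=(k/2+o(1))^n$, for odd as well as even $k$.

For ternary bitrades, (a) lowers the base from $1.998$ to $3/2$.

The main tool is the following theorem. Here $TP$ denotes the $T$-fold sumset of $P$.

**Theorem 4.** For every integer $q\ge3$ and every $0<\delta\le1$ there is $C$ with the following property. Let $0<\varepsilon\le1/2$. Let $P$ be a finite subset of an abelian group with $0\in P=-P$ and $\log|P|\ge\varepsilon^{-C}$. Suppose that
$$x_1+\dots+x_q=0$$
has at least $|P|^{(1/2+\varepsilon)q}$ solutions in $P$. Then there are $T\le\exp(\varepsilon^{-C})$ and $B\subseteq TP$ such that
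$$|B|\ge|P|^{\varepsilon^C}\qquad\text{and}\qquad|B+B|\le|B|^{1+\delta}.$$

The exponent $1/2$ is the trivial threshold: for even $q$, every such $P$ has at least $|P|^{q/2}$ solutions. Earlier structure theorems in this range need further hypotheses. Bateman and Katz [1] assume that the set is additively nonsmoothing. Cohen and Zakharov [2] assume $|A+A|\le|A|^{2-\varepsilon}$ in $\mathbb F_2^n$, and find structure inside $A$ itself.

We do not determine the growth rate of $\log Q(n,k)$ for odd $k\ge5$. Its base now lies between $\sqrt{(k-1)(k-3)}/2$ and $k/2$. We also leave open the question from [6] of whether the number of ternary bitrades has a doubly exponential lower bound.

### 1.3. Outline and cited tools

An element of $\mathcal F_{n+1}(b)$ is exactly a $k$-tuple of elements of $\mathcal F_n(b)$ with sum zero. Suppose that $\log|\mathcal F_n(b)|$ grows in one step by a factor noticeably larger than $k/2$. Then Theorem 4 produces a large family of bounded functions with zero line sums and small doubling. Such a family has a large subfamily whose dimension is at most the logarithm of its size. In Section 2 we use the geometry of numbers to show that any such subfamily has at most $\exp((k/2+o(1))^n)$ members.

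Logarithms are natural. Let $\mathsf E(A)$ be the number of solutions of $a_1+a_2=a_3+a_4$ in $A$. A *lattice* is a discrete subgroup of a Euclidean space. Its determinant is its covolume in its span, and $\det\{0\}=1$. We use three published theorems, in which $C_0,C_1\ge1$ are absolute constants.

**(BSG)** (Balog–Szemerédi–Gowers; see [14, §2.5].) If $K\ge2$ and $\mathsf E(A)\ge|A|^3/K$, then some $B\subseteq A$ has $|B|\ge K^{-C_0}|A|$ and $|B+B|\le K^{C_0}|B|$.

**(PFR)** (Gowers–Green–Manners–Tao [3, Theorem 1.3], using [5].) If $B\subset\mathbb Z^D$ is finite and $|B+B|\le K|B|$, then some $B'\subseteq B$ has $|B'|\ge K^{-C_1}|B|$ and affine dimension at most $C_1\log K$.

**(RM)** (Regev–Stephens-Davidowitz [11, Theorem 1.2].) Suppose that every sublattice of a lattice $\Lambda$ of rank $d\ge1$ has determinant at least 1. Then $\sum_{y\in\Lambda}e^{-\pi t^2\|y\|^2}\le3/2$ for $t\ge10(\log d+2)$.

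## 2. Families of low dimension

For a lattice $\Gamma$ and $s\in\mathbb R$, put
$$g_s(\Gamma)=\log\det\Gamma-s\operatorname{rk}\Gamma.$$

Let $\Pi_E$ be the orthogonal projection onto a subspace $E$. Given subspaces $E,F$, let $\theta_1,\theta_2,\dots$ be those of their principal angles that lie in $(0,\pi/2)$. On $E+F$, the operator $\Pi_E+\Pi_F$ has the eigenvalues $1\pm\cos\theta_j$, and the eigenvalue 2 with multiplicity $\dim(E\cap F)$. Its remaining eigenvalues equal 1. Put
$$\tau(E,F)=\sum_j\cos^2\theta_j=\operatorname{tr}(\Pi_E\Pi_F)-\dim(E\cap F).$$
The following is the classical submodularity of determinants, with its error term retained.

**Lemma 5.** If $\Gamma,\Gamma'$ are subgroups of one lattice, with spans $E,F$, then
$$g_s(\Gamma+\Gamma')+g_s(\Gamma\cap\Gamma')+\tfrac12\tau(E,F)\le g_s(\Gamma)+g_s(\Gamma').$$

*Proof.* Let $\nu=\dim(E\cap F)=\operatorname{rk}(\Gamma\cap\Gamma')$. The addition map $E\oplus F\to E+F$, composed with its adjoint, is $\Pi_E+\Pi_F$. So on the orthogonal complement of its kernel it multiplies volumes by $2^{\nu/2}\prod_j\sin\theta_j$.

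It maps $\Gamma\oplus\Gamma'$ onto $\Gamma+\Gamma'$. The kernel is $\{(u,-u):u\in\Gamma\cap\Gamma'\}$, which has determinant $2^{\nu/2}\det(\Gamma\cap\Gamma')$. Therefore
$$\det(\Gamma+\Gamma')\det(\Gamma\cap\Gamma')=\det\Gamma\,\det\Gamma'\prod_j\sin\theta_j.$$
Take logarithms and use $-\log\sin\theta\ge\frac12\cos^2\theta$. The rank terms cancel. ∎

Let $\Lambda$ have rank $d$. Let $a_j$ be the least value of $\log\det$ on its subgroups of rank $j$; it is attained because $\bigwedge^j\Lambda$ is discrete. Call a subgroup $N\le\Lambda$ a *minimizer* at $s$ if it minimizes $g_s$. For a minimizer $N$ of largest rank, define
$$\psi_\Lambda(s)=g_s(\Lambda)-g_s(N),\qquad r_\Lambda(s)=d-\operatorname{rk}N.$$
Then $\psi_\Lambda(s)=\max_j\,(a_d-a_j-(d-j)s)$. This function is piecewise linear, vanishes for large $s$, and has right derivative $-r_\Lambda(s)$. Hence
$$\psi_\Lambda(s)=\int_s^\infty r_\Lambda(u)\,du. \tag{2}$$
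These functions encode the canonical polygon of Stuhler [13] and Grayson [4].

**Lemma 6.** Let $\Lambda=\Lambda_1+\dots+\Lambda_k$ be a lattice, where each subgroup $\Lambda_i$ is contained in the sum of the others. Then for every $s$,
$$r_\Lambda(s)\le\frac12\sum_i r_{\Lambda_i}(s)+8k\sum_i\psi_{\Lambda_i}(s).$$

*Proof.* Write $g=g_s$ and $\Psi=\sum_i\psi_{\Lambda_i}(s)$. Let $N$ be a minimizer of $\Lambda$ of largest rank. For $J\subseteq[k]$ let $\Gamma_J=N+\sum_{i\in J}\Lambda_i$, and let $E_J$ be its span. We use the abbreviations $E_i$, $E_{<i}$ and $E_{>i}$. For a subspace $E\supseteq N$, put $\dim'E=\dim E-\operatorname{rk}N$.

*Ranks.* Let $N_i$ be a minimizer of $\Lambda_i$ of largest rank. By Lemma 5,
$$g(N+N_i)\le g(N)+g(N_i)-g(N\cap N_i)\le g(N).$$
So $N+N_i$ is a minimizer of $\Lambda$, and therefore has the same rank as $N$. Thus $N_i$ lies in the span of $N$, and
$$\dim'E_i\le r_{\Lambda_i}(s). \tag{3}$$

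*Angles.* For every $\Gamma\le\Lambda$, Lemma 5 gives
$$g(\Gamma+\Lambda_i)-g(\Gamma)\le g(\Lambda_i)-g(\Gamma\cap\Lambda_i)\le\psi_{\Lambda_i}(s).$$
Hence $g(\Gamma_J)\le g(N)+\sum_{i\in J}\psi_{\Lambda_i}(s)$. For disjoint $J,J'$, Lemma 5 and the minimality of $g(N)$ now give
$$\tau(E_J,E_{J'})\le2\big(g(\Gamma_J)+g(\Gamma_{J'})-2g(N)\big)\le2\Psi. \tag{4}$$

*Dimension count.* Adding the spaces $E_i$ in increasing order, and then in decreasing order, gives
$$r_\Lambda(s)=\sum_i\big(\dim'E_i-\dim'(E_i\cap E_{<i})\big)=\sum_i\big(\dim'E_i-\dim'(E_i\cap E_{>i})\big).$$
Let $W_i$ be the orthogonal complement in $E_i$ of $(E_i\cap E_{<i})+(E_i\cap E_{>i})$. Adding the two expressions above, we obtain
$$2r_\Lambda(s)\le\sum_i\dim'E_i+\sum_i\dim W_i. \tag{5}$$

Put $\Theta=\Pi_{E_{<i}}+\Pi_{E_{>i}}$. The space $W_i\subseteq E_i$ is orthogonal to both intersections, so
$$\operatorname{tr}(\Pi_{W_i}\Theta)\le\tau(E_i,E_{<i})+\tau(E_i,E_{>i})\le4\Psi.$$
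By hypothesis, $W_i\subseteq E_{<i}+E_{>i}$. On this space, each eigenvalue of $\Theta$ below $1/2$ comes from an angle with $\cos\theta>1/2$. By (4) there are at most $8\Psi$ such eigenvalues. Hence
$$\operatorname{tr}(\Pi_{W_i}\Theta)\ge\tfrac12(\dim W_i-8\Psi).$$
It follows that $\dim W_i\le16\Psi$. Combine this with (3) and (5). ∎

**Proposition 7.** Let $B\subseteq\mathcal F_n(b)$ be nonempty, with linear span of dimension $d$. Put $t=10(n\log k+2)$. Then for every $p>0$,
$$\log|B|\le\frac d2+\log3+\log(2b+1)\,(4tb)^p\Big(\frac k2+\frac{8k^2}{p}\Big)^n.$$

*Proof.* Put $\lambda=k/2+8k^2/p$. Suppose that a lattice $\Lambda$ is generated by vectors $(u_x)_{x\in[k]^n}$ of norm at most $b$ that sum to zero on every line. We claim that
$$r_\Lambda(s)\le(be^{-s})^p\lambda^n\qquad\text{for all }s. \tag{6}$$
For $n=0$ there is one generator, so $r_\Lambda(s)\le1$, and $r_\Lambda(s)=0$ for $s\ge\log b$. For $n\ge1$, let $\Lambda_i$ be generated by the $u_x$ with $x_n=i$. The line sums show that Lemma 6 applies. By induction and (2),
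$$r_{\Lambda_i}(s)\le(be^{-s})^p\lambda^{n-1},\qquad\psi_{\Lambda_i}(s)\le p^{-1}(be^{-s})^p\lambda^{n-1}.$$
Lemma 6 now gives (6).

Give $\mathbb R^B$ the inner product $\langle u,v\rangle=|B|^{-1}\sum_{f\in B}u(f)v(f)$. Define $u_x\in\mathbb Z^B$ by $u_x(f)=f(x)$. These vectors generate a lattice $\Lambda$ of rank $d$, to which (6) applies. Take $e^{-s}=4t$, and let $N$ be a minimizer of largest rank.

A primitive sublattice of rank $j$ in the dual lattice $N^*$ has determinant $\det N'/\det N$, where $N'\le N$ is its annihilator. This is at least $e^{-sj}$, because $g_s(N')\ge g_s(N)$. So (RM), applied to $e^sN^*$, gives
$$\sum_{y\in N^*}e^{-\pi\|y\|^2/16}\le\tfrac32.$$
(This is trivial if $N=0$.) In particular, $N^*$ has at most $\frac32e^{d/2}$ points with $\|y\|^2\le2d$.

For $f\in B$, evaluation at $f$ defines a vector $y_f\in N^*$. If $(e_i)$ is an orthonormal basis of the span of $N$, then $\|y_f\|^2=\sum_ie_i(f)^2$. The average of this quantity over $B$ is $\operatorname{rk}N\le d$. So at least half of the $f\in B$ have $\|y_f\|^2\le2d$.

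Finally, choose $r_\Lambda(s)$ of the vectors $u_x$ that, together with $N$, span the same space as $\Lambda$. Each $f\in B$ is determined by $y_f$ and by its values at the corresponding points $x$. Hence
$$|B|\le3e^{d/2}(2b+1)^{r_\Lambda(s)},$$
and (6) finishes the proof. ∎

## 3. The inverse theorem

Throughout this section, $0\in P=-P$ and $h=\log|P|>0$. The sets $tP$ increase with $t$, and $\log|tP|\le th$. All random variables have finite range. We write $H$ for Shannon entropy and $I$ for mutual information.

### 3.1. Expansion

Call $P$ *$(\alpha,T,\rho)$-expanding* if all jointly distributed $U,V$ with values in $TP$ satisfy
$$H(U+V)\ge\frac{1+\alpha}2\big(H(U)+H(V)\big)-2I(U;V)-\rho. \tag{7}$$
By averaging, (7) then also holds with every term conditioned on a further random variable.

**Lemma 8.** Let $0<\delta\le1$, $\alpha=\delta/(2C_0)$ and $\rho\ge12\log(2Th+2)+8$. Suppose that every $B\subseteq TP$ with $|B+B|\le|B|^{1+\delta}$ has $|B|\le e^{\rho/2}$. Then $P$ is $(\alpha,T,\rho)$-expanding.

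*Proof.* First, every $A\subseteq TP$ has $\mathsf E(A)\le e^{\rho/2}|A|^{3-\alpha}$. Otherwise $K=|A|^\alpha$ exceeds $e^{\rho/2}\ge2$, since $\mathsf E(A)\le|A|^3$. Then (BSG) gives $B\subseteq A$ with
$$|B|\ge|A|^{1/2}>e^{\rho/2},\qquad|B+B|\le|A|^{\delta/2}|B|\le|B|^{1+\delta},$$
contrary to the hypothesis.

Let $A,A'\subseteq TP$, and let $A''$ be finite. By two applications of Cauchy–Schwarz, the number of $(u,v)\in A\times A'$ with $u+v\in A''$ is at most
$$|A''|^{1/2}\mathsf E(A)^{1/4}\mathsf E(A')^{1/4}\le e^{\rho/4}|A''|^{1/2}(|A||A'|)^{(3-\alpha)/4}. \tag{8}$$

Put $J=\lceil2Th\rceil$. For each $Z\in\{U,V,U+V\}$, give a value $z$ the level $\min(J,\lfloor-\log\Pr(Z=z)\rfloor)$. At most $e^{j+1}$ values have level $j$, and the expected level is at most $H(Z)$. Conditioning on the three levels and applying (8) gives
$$H(U,V)\le3\log(J+1)+\frac\rho4+\frac{H(U+V)+1}2+\frac{3-\alpha}4\big(H(U)+H(V)+2\big).$$
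Substitute $H(U,V)=H(U)+H(V)-I(U;V)$. This gives (7) with error term at most $\rho/2+6\log(J+1)+4\le\rho$. ∎

### 3.2. Nearly independent summands

The next lemma says that, under expansion, two nearly independent variables are nearly determined by their sum. Step 2 of its proof adapts the comparison of sums and fibres from [3, 5]; see also [2] for entropic arguments at moderate doubling. Steps 3 and 4 replace the characteristic-2 conclusion of [3] by an argument valid in every abelian group.

**Lemma 9.** For every $0<\alpha\le1$ there are $0<c<1$ and $K_0,L\ge1$ with the following property. Let $0<\eta\le1$ and $\rho=\eta h$. Let $t_0$ be a positive integer, and suppose that $P$ is $(\alpha,T,\rho)$-expanding with $T\ge Lt_0^2/\eta$. Then for all $X,Y$ with values in $t_0P$, and every $W$,
$$H(X\mid X+Y,W)\le K_0\big(H(X,Y\mid W)+\rho\big)^{1-c}\big(I(X;Y\mid W)+\rho\big)^c.$$

*Proof.* Choose an integer $a\ge2$ with $(1+\alpha/2)^a>2a$. Put
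$$m=2^a,\quad M=2^{m-1},\quad\kappa=\frac{\alpha}{4(m+1)},\quad K_0=\frac{2M^2}\kappa,\quad L=3mM.$$
Choose $0<c<1$ so that $M(M^{3c}-1)\le\kappa/2$.

Let $\phi(x,y)=x^{1-c}y^c$, and define
$$K(t)=\max\frac{H(X\mid X+Y)}{\phi\big(H(X,Y)+\rho,\ I(X;Y)+\rho\big)},$$
where the maximum is over all pairs with values in $tP$. It is attained, by compactness. By Hölder's inequality, such pairs also satisfy
$$H(X\mid X+Y,W)\le K(t)\,\phi\big(H(X,Y\mid W)+\rho,\ I(X;Y\mid W)+\rho\big). \tag{9}$$
It therefore suffices to prove $K(t_0)<K_0$. Since $H(X\mid X+Y)\le H(X,Y)\le2th$, we have
$$K(t)\le(3t/\eta)^c. \tag{10}$$

**Claim.** If $mMt\le T$ and $K(t)\ge K_0$, then $K(Mt)>M^{2c}K(t)$.

Assume the claim, and suppose $K(t_0)\ge K_0$. Let $j$ be least with $M^j>3t_0/\eta$. By the choice of $L$, the claim applies successively to $t_0,Mt_0,\dots,M^{j-1}t_0$. It gives
$$K(M^jt_0)>M^{2cj}>(3M^jt_0/\eta)^c,$$
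contradicting (10). So it remains to prove the claim.

Suppose instead that $K(Mt)\le M^{2c}K(t)$. Let $(X,Y)$ attain $K(t)$, and put
$$\sigma=H(X\mid X+Y),\qquad H_0=H(X,Y),\qquad I_0=I(X;Y).$$
Since $I_0\le H_0$, we have $\sigma\ge K_0(I_0+\rho)>0$. Equivalently,
$$M^2(I_0+\rho)\le\kappa\sigma/2. \tag{11}$$

*Step 1: a nearly independent array.* Sample $X_1$ with the law of $X$. Given $X_1$, sample $\mathbf Y=(Y_1,\dots,Y_M)$ with independent entries from the conditional law of $Y$. Given $\mathbf Y$, let $X_2,\dots,X_M$ be further independent samples from the conditional law of $X_1$.

Every pair $(X_i,Y_j)$ has the law of $(X,Y)$. The joint law is invariant under permuting the $X_i$ and, separately, the $Y_j$. The joint entropy is
$$MH(X_1,\mathbf Y)-(M-1)H(\mathbf Y)\ge MH(X)+MH(Y)-M^2I_0. \tag{12}$$
Here we used $H(X_1,\mathbf Y)=H(X)+M(H(Y)-I_0)$ and $H(\mathbf Y)\le MH(Y)$. It follows from (12) that whenever these $2M$ variables are split into two groups, the mutual information between the groups is at most $M^2I_0$.

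Place the $X_i$ at the even-weight vertices of $\{0,1\}^m$ and the $Y_j$ at the odd-weight vertices. Call the resulting array $\mathbf Z=(Z_\omega)$. Define
$$S=\sum_\omega Z_\omega,\qquad S_i=\sum_{\omega:\,\omega_i=1}Z_\omega\quad(1\le i\le m).$$

*Step 2: the $S_i$ are nearly independent given $S$.* Fix $i$. List the edges of the cube in direction $i$. Let $(U_j,V_j)$, $1\le j\le M$, be the variables on the $j$th edge, with $U_j$ at the end where $\omega_i=1$. Each pair has the law of $(X,Y)$ or of $(Y,X)$.

The vector $\Sigma=(U_j+V_j)_{1\le j\le M}$ determines $S$ and every $S_{i'}$ with $i'\ne i$. By (12),
$$H(\mathbf Z\mid\Sigma)\ge H(\mathbf Z)-MH(X+Y)\ge M\sigma-M^2I_0. \tag{13}$$

Put $(U_0,V_0)=(S_i,S-S_i)$ and $W_j=(U_l,V_l)_{0\le l<j}$. The pairs with indices $0,\dots,M-1$ determine $\mathbf Z$. The chain rule gives
$$\begin{aligned}H(\mathbf Z\mid\Sigma)&=\sum_{j=0}^{M-1}H(U_j\mid\Sigma,W_j)\\&\le\sum_{j=0}^{M-1}H(U_j\mid U_j+V_j,W_j)-I(S_i;\Sigma\mid S).\end{aligned} \tag{14}$$
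The subtracted term comes from $j=0$. The chain rule also gives
$$\sum_{j=0}^{M-1}H(U_j,V_j\mid W_j)=H(\mathbf Z)\le MH_0$$
and
$$\sum_{j=0}^{M-1}I(U_j;V_j\mid W_j)\le I(U_1,\dots,U_M;V_1,\dots,V_M)\le M^2I_0.$$
All these pairs take values in $(Mt)P$. By (9) and Hölder's inequality, the last sum in (14) is at most
$$K(Mt)\,\phi\big(M(H_0+\rho),\ M^2(I_0+\rho)\big)=\frac{K(Mt)}{K(t)}M^{1+c}\sigma\le M^{1+3c}\sigma.$$
Combining this with (11), (13) and (14), we get
$$I(S_i;\Sigma\mid S)\le M(M^{3c}-1)\sigma+M^2I_0\le\kappa\sigma.$$
In particular,
$$I\big(S_i;(S_{i'})_{i'\ne i}\mid S\big)\le\kappa\sigma. \tag{15}$$
Step 1 and (11) also give the lower bound
$$H(S_i\mid S)\ge H\big(U_1\mid U_1+V_1,(U_j,V_j)_{2\le j\le M}\big)\ge\sigma-M^2I_0\ge\sigma/2. \tag{16}$$

*Step 3: the entropy of $S_1+\dots+S_m$ is large.* Put $G(j)=H(S_1+\dots+S_j\mid S)$. Permuting the coordinates of the cube preserves parity, so the $S_i$ are exchangeable given $S$.

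For $2j\le m$, let $U=S_1+\dots+S_j$ and $V=S_{j+1}+\dots+S_{2j}$. Both take values in $TP$. By (15) and the chain rule, $I(U;V\mid S)\le j\kappa\sigma$. Now (7), (11) and (16) give
$$G(2j)\ge(1+\alpha)G(j)-(m+1)\kappa\sigma\ge(1+\alpha)G(j)-\frac\alpha2G(1).$$
Induction along $j=1,2,4,\dots,m/2$ yields
$$G(m)\ge(1+\alpha/2)^aG(1). \tag{17}$$

*Step 4: the same entropy is small.* For a set $\Omega$ of vertices, write $Z(\Omega)=\sum_{\omega\in\Omega}Z_\omega$, and let $\overline\Omega$ be its set of antipodes. For $0\le l<a$, let $\Omega_l$ consist of the vertices for which $|\omega|-m/2$ is positive and has $l$th binary digit 1. Then
$$S_1+\dots+S_m-\frac m2S=\sum_\omega\Big(|\omega|-\frac m2\Big)Z_\omega=\sum_{l=0}^{a-1}2^l\big(Z(\Omega_l)-Z(\overline\Omega_l)\big).$$

The sets $\Omega_l$ and $\overline\Omega_l$ are disjoint. Since $m$ is even, they contain equally many vertices of each parity. We can therefore choose a set $\Omega'$, disjoint from both, such that each of $\Omega_l\cup\Omega'$ and $\overline\Omega_l\cup\Omega'$ has exactly $M/2$ vertices of each parity.

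The set $\{\omega:\omega_1=1\}$ also has $M/2$ vertices of each parity. By the invariance in Step 1, both $Z(\Omega_l\cup\Omega')$ and $Z(\overline\Omega_l\cup\Omega')$ have entropy $G(1)$ given $S$. Their difference is $Z(\Omega_l)-Z(\overline\Omega_l)$. Subadditivity of entropy gives
$$G(m)\le2a\,G(1).$$
Since $G(1)>0$, this contradicts (17) and the choice of $a$. The claim follows. ∎

### 3.3. Proof of Theorem 4

Implied constants in this subsection depend only on $q$ and $\delta$. Put $\alpha=\delta/(2C_0)$, and take $c,K_0,L$ from Lemma 9.

*Parameters.* Let $R\ge2$ be the least power of two with
$$2K_0R^{-c}\log_2(2R)\le\varepsilon/3.$$
Put $\eta=\varepsilon/(3K_0R)$ and $\rho=\eta h$.

Let $N_j(z)$ be the number of $j$-tuples from $P$ with sum $z$. For $j\ge2$, define $\beta(j)$ by $\|\widehat{1_P}\|_j=|P|^{\beta(j)}$, using Haar probability measure on the dual group. The function $\beta$ is nondecreasing, with values in $[1/2,1]$. We have $N_j(0)\le|P|^{j\beta(j)}$, with equality for even $j$ because $P=-P$. The hypothesis therefore gives $\beta(q)\ge1/2+\varepsilon$.

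Let $\ell_0$ be the least power of two that is at least $\max(q,2R)$. By pigeonholing, some $\ell=2^i\ell_0$ with $0\le i\le R/\varepsilon$ satisfies
$$\beta(2\ell)-\beta(\ell)\le\frac{\varepsilon}{2R}. \tag{18}$$
Put $T=\lceil L\ell^2/\eta\rceil$. The numbers $R$, $1/\eta$ and $\log T$ are all at most $\varepsilon^{-O(1)}$. So if $C$ is large enough and $h\ge\varepsilon^{-C}$, then
$$T\le\exp(\varepsilon^{-C}),\qquad\eta/2\ge\varepsilon^C,\qquad\rho\ge12\log(2Th+2)+8.$$

Suppose that the required set $B$ does not exist. Then $P$ is $(\alpha,T,\rho)$-expanding by Lemma 8, and Lemma 9 applies with $t_0=\ell$.

Let $(Y_1,\dots,Y_\ell)$ be uniformly distributed on the tuples in $P^\ell$ with sum zero. This sequence is exchangeable. Given the variables outside a block, the block is uniformly distributed on the tuples with the required sum. Define
$$v(j)=H(Y_1,\dots,Y_j\mid Y_{j+1},\dots,Y_\ell)=\mathbb E\log N_j(Y_1+\dots+Y_j),$$
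and put $w(j)=v(j)/j$. Then $w(1)=0$ and $0\le w(j)\le h$. We obtain contradictory bounds on $w(j_0)$, where $j_0=\ell/R$.

*Lower bound.* The sum $Y_1+\dots+Y_{j_0}$ equals $z$ with probability $N_{j_0}(z)N_{\ell-j_0}(-z)/N_\ell(0)$. By Jensen's inequality and Cauchy–Schwarz,
$$e^{-v(j_0)/2}\le\frac{\sum_zN_{j_0}(z)^{1/2}N_{\ell-j_0}(-z)}{N_\ell(0)}\le\frac{|P|^{j_0/2}N_{2\ell-2j_0}(0)^{1/2}}{N_\ell(0)}.$$
Since $\beta$ is nondecreasing, this gives
$$v(j_0)\ge h\big(2\ell\beta(\ell)-(2\ell-2j_0)\beta(2\ell)-j_0\big).$$
Dividing by $j_0$ and using (18), we get
$$w(j_0)\ge h\big(2\beta(2\ell)-1-2R(\beta(2\ell)-\beta(\ell))\big)\ge\varepsilon h. \tag{19}$$

*Upper bound.* Let $j\le j_0/2$ be a power of two. Put $\mathbf Y=(Y_1,\dots,Y_j)$ and $\mathbf Y'=(Y_{j+1},\dots,Y_{2j})$, and let $X,X'$ be their respective sums. For $1\le u\le2R$, put $W_u=(Y_i)_{i>uj}$ and $D_u=H(\mathbf Y\mid W_u)$.

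The sequence $D_u$ is nondecreasing. By exchangeability, $D_u=v(uj)-v((u-1)j)$, with $v(0)=0$. For $u\ge2$, exchangeability and the uniformity of blocks give
$$\begin{aligned}H(\mathbf Y,\mathbf Y'\mid W_u)&=D_u+D_{u-1},\\H(\mathbf Y,\mathbf Y'\mid X+X',W_u)&=v(2j),\\H(\mathbf Y,\mathbf Y'\mid X,X',W_u)&=2v(j)=2D_1.\end{aligned}$$
Consequently,
$$\begin{aligned}H(X\mid X+X',W_u)&=v(2j)-2v(j),\\H(X,X'\mid W_u)&=D_u+D_{u-1}-2D_1,\\I(X;X'\mid W_u)&\le I(\mathbf Y;\mathbf Y'\mid W_u)=D_u-D_{u-1}.\end{aligned}$$

Put $\Delta=D_{R+1}-D_1$. Choose $2\le u\le R+1$ with $D_u-D_{u-1}\le\Delta/R$. Lemma 9 gives
$$v(2j)-2v(j)\le K_0(2\Delta+\rho)^{1-c}(\Delta/R+\rho)^c\le K_0R^{-c}(2\Delta+R\rho).$$
Also $v(2Rj)=D_1+\dots+D_{2R}\ge RD_1+RD_{R+1}$, so $\Delta\le2j\,(w(2Rj)-w(j))$. Therefore
$$w(2j)-w(j)\le2K_0R^{-c}\big(w(2Rj)-w(j)\big)+\frac{K_0R\rho}{2j}.$$

Sum over $j=1,2,4,\dots,j_0/2$. The left side telescopes to $w(j_0)$. The differences $w(2Rj)-w(j)$ telescope to at most $h\log_2(2R)$. Hence
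$$w(j_0)\le2K_0R^{-c}\log_2(2R)\,h+K_0R\rho\le\tfrac23\varepsilon h.$$
This contradicts (19). ∎

## 4. Counting

### Proof of Theorem 2

Put $h_j=\log|\mathcal F_j(b)|$, so that $h_0=\log(2b+1)$. Put $p=8k/\varepsilon$ and
$$\lambda=k/2+8k^2/p=k(1/2+\varepsilon).$$
Let $C'$ be the constant of Theorem 4 for $q=k$ and $\delta=1/(2C_1)$.

Fix $0\le j<n$ and let $P=\mathcal F_j(b)$. Then $0\in P=-P$. Slicing along the last coordinate identifies $\mathcal F_{j+1}(b)$ with the set of solutions of $f_1+\dots+f_k=0$ in $P$. In particular, $h_{j+1}\le kh_j$.

Suppose that $h_{j+1}\ge\lambda h_j$ and $h_j\ge\varepsilon^{-C'}$. Theorem 4 gives $T\le\exp(\varepsilon^{-C'})$ and a set $B\subseteq TP\subseteq\mathcal F_j(Tb)$ with
$$\log|B|\ge\varepsilon^{C'}h_j,\qquad|B+B|\le|B|^{1+\delta}.$$
By (PFR), some $B'\subseteq B$ has $|B'|\ge|B|^{1/2}$ and affine dimension at most $\frac12\log|B|$. Its linear span has dimension at most $\log|B'|+1$. Proposition 7 then gives
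$$\log|B'|\le4+2\log(2Tb+1)\big(40(n\log k+2)Tb\big)^p\lambda^j.$$
Moreover, $h_j\le2\varepsilon^{-C'}\log|B'|$.

It follows that there is a number $D\ge\max(h_0,\varepsilon^{-C'})$, independent of $j$, such that
$$\log(2D)\le\varepsilon^{-O_k(1)}\log(2bn)$$
and, for every $j<n$, either $h_{j+1}<\lambda h_j$ or $h_j\le D\lambda^j$. In the second case, $h_{j+1}\le kh_j\le2D\lambda^{j+1}$. By induction, $h_n\le2D\lambda^n$. Since $\log\lambda\le\log(k/2)+2\varepsilon$, the theorem follows. ∎

### Proof of Theorem 1

The indicator of the graph of a Latin $n$-cube has sum 1 on every line of $[k]^{n+1}$. Subtracting one fixed such indicator shows that
$$Q(n,k)\le|\mathcal F_{n+1}(1)|. \tag{20}$$
For large $n$, apply Theorem 2 with $\varepsilon=n^{-\gamma}$, where $\gamma=1/(C+2)$. Both error terms are $O(n^{1-\gamma})$. This proves the upper bound.

For even $k$ we recall the standard lower bound. Identify $[k]$ with $\mathbb Z_{k/2}\times\mathbb Z_2$. Every function $g:\mathbb Z_{k/2}^n\to\mathbb Z_2$ gives a different Latin cube
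$$\big((a_1,x_1),\dots,(a_n,x_n)\big)\longmapsto\Big(\sum_ia_i,\ g(a_1,\dots,a_n)+\sum_ix_i\Big). \tag{21}$$
Hence $\log_2Q(n,k)\ge(k/2)^n$. ∎

### Proof of Corollary 3

(a) The set of bitrades is $\mathcal F_n(1)$. The upper bound is Theorem 2, and the lower bound for even $k$ follows from (20).

A frequency cube is determined by the indicators of its at most $k$ symbols. Each differs from the corresponding indicator of a fixed frequency cube by an element of $\mathcal F_n(1)$. So there are at most $|\mathcal F_n(1)|^k$ frequency cubes with given frequencies.

For the lower bound, merge the symbols of (21) into classes of the prescribed sizes, keeping $(0,0)$ and $(0,1)$ in different classes. The resulting frequency cube determines $g$ on the set where $\sum_ia_i=0$. This gives at least $2^{(k/2)^{n-1}}$ frequency cubes.

(b) The upper bound follows from Theorem 2. For the lower bound, call a function $\bigotimes_{i=1}^n(1_{a_i}-1_{a_i'})$ with $a_i\ne a_i'$ a *box*. A box has zero line sums and a support of size $2^n$. Choose
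$$r=\big\lfloor(k/2)^nk^{-n/(b+1)}\big\rfloor$$
boxes independently and uniformly. The probability that some point lies in more than $b$ of their supports is at most
$$k^n\binom r{b+1}(2/k)^{n(b+1)}<1.$$
Fix a choice for which no point does. The union of the supports then has at least $r2^n/b$ points. A maximal linearly independent subfamily has the same union of supports, so it has at least $r/b$ members. Its subset sums are distinct elements of $\mathcal F_n(b)$. Hence
$$\log_2|\mathcal F_n(b)|\ge r/b=(k/2-o(1))^n.\qquad∎$$

## References

1. M. Bateman and N. H. Katz, *Structure in additively nonsmoothing sets*, arXiv:1104.2862.
2. A. Cohen and D. Zakharov, *Moderate-doubling sets in $\mathbb F_2^n$ intersect subspaces*, arXiv:2512.19884.
3. W. T. Gowers, B. Green, F. Manners and T. Tao, *On a conjecture of Marton*, Ann. of Math. 201 (2025); arXiv:2311.05762.
4. D. R. Grayson, *Reduction theory using semistability*, Comment. Math. Helv. 59 (1984).
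5. B. Green, F. Manners and T. Tao, *Sumsets and entropy revisited*, arXiv:2306.13403.
6. D. S. Krotov and V. N. Potapov, *On the cardinality spectrum and the number of latin bitrades of order 3*, arXiv:1812.00419.
7. D. S. Krotov and V. N. Potapov, *An upper bound on the number of frequency hypercubes*, Discrete Math. 347 (2024), 113657.
8. D. S. Krotov, V. N. Potapov and P. V. Sokolova, *On reconstructing reducible $n$-ary quasigroups and switching subquasigroups*, Quasigroups Related Systems 16 (2008).
9. V. N. Potapov and D. S. Krotov, *Asymptotics for the number of $n$-quasigroups of order 4*, Siberian Math. J. 47 (2006), 720–731.
10. V. N. Potapov and D. S. Krotov, *On the number of $n$-ary quasigroups of finite order*, Discrete Math. Appl. 21 (2011), 575–585; arXiv:0912.5453.
11. O. Regev and N. Stephens-Davidowitz, *A reverse Minkowski theorem*, Ann. of Math. 199 (2024); arXiv:1611.05979.
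12. M. Shi, S. Wang, X. Li and D. S. Krotov, *On the number of frequency hypercubes $F^n(4;2,2)$*, arXiv:2005.10887.
13. U. Stuhler, *Eine Bemerkung zur Reduktionstheorie quadratischer Formen*, Arch. Math. 27 (1976).
14. T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.
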